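\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\pf{\medskip\noindent{\bf Proof.}~~}
\def\qed{\hfill$\blacksquare$\medskip}
\def\dfn#1{{\sl #1}}
\newcommand{\less}{\setminus}
\newcounter{clm}
\newcommand{\claim}[1]{\medskip\noindent\refstepcounter{clm}\label{#1}(\arabic{clm})~~}

\begin{document}

\title{A short proof for the Gallai-Ramsey number of even cycles with chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring of a complete graph is a Gallai coloring if no triangle receives three colors. Let $\Theta_m$ be the family of graphs consisting of a cycle $C_m$ and one chord. Zhang, Song and Chen proved that, for $k\ge2$ and $n\ge3$, the least order forcing a monochromatic member of $\Theta_{2n}$ in every Gallai coloring with $k$ colors is $(n-1)k+n+1$. They derived this from a stronger theorem which counts only the colors having a component of order at least $n$. We give a short proof of the stronger theorem, including its case $n=2$. The proof uses no induction on $n$ and no theorem on cycles in bipartite graphs. It relies only on Gallai's partition theorem, Dirac's theorem and the two-color Ramsey number of even cycles.
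\end{abstract}

\section{Introduction}

All graphs here are finite and simple, $|G|$ is the order of a graph $G$, and $[k]:=\{1,\ldots,k\}$. For $m\ge4$, the family $\Theta_m$ consists of the cycles on $m$ vertices with one chord added. The \dfn{Ramsey number} $R_k(H)$ is the smallest $N$ for which a monochromatic $H$ appears however the edges of $K_N$ are colored with $k$ colors. For cycles and $k=2$ it was found by Rosta~\cite{Rosta} and by Faudree and Schelp~\cite{FS}. Much less is known for more colors.

A \dfn{Gallai $k$-coloring} of a complete graph $G$ is a map $\tau:E(G)\to[k]$ with no \dfn{rainbow} triangle, that is, no triangle with three different colors. Restricting the definition of $R_k(H)$ to such colorings gives the \dfn{Gallai-Ramsey number} $GR_k(H)$. When $H$ is a family, a monochromatic copy of any member counts. The basic tool in this area is the following theorem of Gallai~\cite{Gallai}; see also~\cite{GS}.

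\begin{thm}[\cite{Gallai}]\label{Gallai}
Every Gallai-colored complete graph on at least two vertices has a vertex partition into at least two non-empty parts such that all edges between any two given parts have the same color, and at most two colors occur between parts altogether.
\end{thm}

Such a partition is a \dfn{Gallai partition}. Keeping one vertex from each part gives its \dfn{reduced graph}.

Fujita and Magnant~\cite{FM} gave general bounds on $GR_k(C_{2n})$, and Hall, Magnant, Ozeki and Tsugaki~\cite{Hall} lowered the upper bound to $(n-1)k+3n$. Exact values for $n\le6$ can be found in~\cite{FGJM,FM,SZ,LSSZ}. Zhang, Song and Chen~\cite{ZSC} then settled all cases with the theorem below. Call a color \dfn{large} if its edges form a graph with a component on at least $n$ vertices, and write $q_\tau(G,n)$ for the number of large colors.

\begin{thm}[\cite{ZSC}]\label{main}
Let $n\ge2$, let $\tau$ be a Gallai $k$-coloring of a complete graph $G$, and let $q:=q_\tau(G,n)$. If $n\ge3$ and $|G|\ge(n-1)q+n+1$, then $(G,\tau)$ contains a monochromatic member of $\Theta_{2n}$. If $n=2$ and $|G|\ge q+4$, then $(G,\tau)$ contains a monochromatic $C_4$.
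\end{thm}

\begin{cor}[\cite{ZSC}]\label{values}
Let $k\ge2$. Then $GR_k(C_4)=k+4$, and
\[
GR_k(\Theta_{2n})=GR_k(C_{2n})=(n-1)k+n+1\qquad\text{for every } n\ge3.
\]
\end{cor}

The upper bounds in Corollary~\ref{values} hold because $q\le k$. The lower bounds come from a construction in~\cite{EFRS}. For $n\ge3$ start with $K_{2n-1}$ in one color, and for $n=2$ start with $K_5$ colored as two $5$-cycles. For each further color add $n-1$ vertices and give that color to all new edges. No rainbow triangle arises. Each further color is covered by $n-1$ vertices, so it contains no $C_{2n}$.

Our purpose is to give a simpler proof of Theorem~\ref{main}. The proof in~\cite{ZSC}, the only earlier one we know, is an induction on $n$ and $q$ that runs through sixteen claims and a final case analysis. Besides Theorem~\ref{Gallai} and the value of $R_2(C_{2n})$, it uses Bondy's pancyclicity theorem, a result on cycles in bipartite graphs from~\cite{Hall}, and three corollaries of that result. We too use Theorem~\ref{Gallai} and the value of $R_2(C_{2n})$, but otherwise only Dirac's theorem and one elementary lemma proved here. Section~\ref{overview} outlines the argument and says which ideas are borrowed. Section~\ref{prelim} contains the tools, and Section~\ref{proof} the proof.

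We end with some notation. For disjoint vertex sets $A$ and $B$ of a graph, $A$ is \dfn{complete} to $B$ if all edges between them are present. In a colored graph, $A$ is \dfn{red-complete} to $B$ if all these edges are red, and likewise for other colors. A single vertex is treated as a one-element set. A \dfn{module} of $(G,\tau)$ is a set $M\subseteq V(G)$ such that each vertex outside $M$ sends edges of only one color to $M$. A \dfn{short chord} of a cycle is an edge joining the two neighbors of one of its vertices; for a triangle these are its own edges. If $C$ is an odd cycle of length at least five in a complete graph, then its short chords form a cycle on $V(C)$, which we denote by $C^*$.

\section{An overview of the proof of Theorem~\ref{main}}\label{overview}

It suffices to find a monochromatic $C_{2n}$. A minimal module of order at least $n$ leads to a set of $3n-1$ vertices, divided into \dfn{cells} of size at most $n-1$, in which any two cells are red-complete or blue-complete to each other. The \dfn{span} of a cycle is the union of the cells it meets.

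The main new idea is to maximize the span first and the length afterwards. One application of $R_2(C_{2n})=3n-1$ gives a red or blue cycle of length at most $2n$ whose span has at least $2n$ vertices. We fix a largest such span $K$. By examining a \emph{shortest} cycle with span $K$, we find one with span $K$ that is even or has a short chord of its own color. A \emph{longest} cycle of this kind, say blue, cannot be extended by one or two vertices. This forces enough red edges to build a red $C_{2n}$ greedily. The greedy step is possible because fewer than $n$ vertices lie outside $K$.

Several ingredients come from earlier work. Claim (\ref{chord}) and its proof are essentially the first claim of~\cite{ZSC}. The sets $X_i$ in Claim (\ref{cells}) follow~\cite{ZSC}, which builds on~\cite{Hall}. Also from~\cite{ZSC} are the recoloring with green, the division of the vertices off a blue cycle according to whether their cell meets it, and the plan of routing a red cycle through disjoint edges of the blue one. Passing from $C$ to $C^*$, and the pigeonhole step in Lemma~\ref{link}, are familiar from the two-color theory of cycles; see~\cite{Rosta,FS,KR}. For a fixed number of parts and large $n$, Balogh, Kostochka, Lavrov and Liu~\cite{BKLL} used the regularity lemma to find a monochromatic $C_{2n}$ in general two-colored complete multipartite graphs. We do not use their result.

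\section{Preliminaries}\label{prelim}

We need two classical theorems and one lemma.

\begin{thm}[\cite{CS,FS,Rosta}]\label{two}
$R_2(C_4)=6$, and $R_2(C_{2n})=3n-1$ for every $n\ge3$.
\end{thm}

\begin{thm}[\cite{Dirac}]\label{Dirac}
A graph on $m\ge3$ vertices with minimum degree at least $m/2$ has a Hamilton cycle.
\end{thm}

\begin{lem}\label{link}
Let $n\ge3$ and $t\ge1$. Let $L,A_1,\ldots,A_t$ be disjoint, pairwise complete vertex sets in a graph $H$, each of size at most $n-1$, of which only $L$ may be empty. Suppose that their union $X$ satisfies $|X|\ge n+t$. Suppose also that $V(H)\less X$ contains at least $2n-|X|$ disjoint pairs of vertices such that, for each of these pairs, every vertex of $L$ has a neighbor in the pair and every $A_i$ is complete to some vertex of the pair. Then $H$ contains $C_{2n}$.
\end{lem}

\pf Call $L,A_1,\ldots,A_t$ the \dfn{classes}. If $|X|\ge2n$, apply Theorem~\ref{Dirac} to any $2n$ vertices of $X$. So let $|X|=n+h$ with $t\le h<n$. We then have $n-h$ pairs available.

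We maintain a set of disjoint paths, each having both ends in one class, and we start with the $n+h$ one-vertex paths in $X$. To \dfn{link} two paths of the same class is to join an end of one to an end of the other through a vertex of an unused pair; that pair is then used. Any unused pair can link any two paths of class $A_i$. It can also link some two of any three paths of class $L$, since two of any three vertices of $L$ have a common neighbor in the pair.

After $n-h$ links there would be $2h$ paths covering exactly $2n$ vertices. It is enough to arrange that no class has more than $h$ of these paths. For then the paths can be ordered cyclically with consecutive paths in different classes (trivially if $h=1$, and by Theorem~\ref{Dirac} if $h\ge2$), and joining them in this order gives $C_{2n}$.

Assume first that $h\ge2$. We choose integers $m_0,\ldots,m_t$ with sum $2h$ such that
\[
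\min\{|L|,2\}\le m_0\le\min\{|L|,h\}\quad\text{and}\quad 1\le m_i\le\min\{|A_i|,h\}\ \text{ for } i\in[t].
\]
This is possible because the lower bounds add up to at most $t+2\le2h$, and the upper bounds to at least $2h$. The latter is clear unless exactly one class has more than $h$ vertices, and in that case the other classes together have at least $(n+h)-(n-1)>h$ vertices. Now link until there are $m_0$ paths of class $L$ and $m_i$ paths of each class $A_i$. This takes exactly $n-h$ links, as required.

Assume next that $h=1$. Then $t=1$ and $|L|+|A_1|=n+1$, so both classes have at least two vertices. After $n-3$ links we can have two paths $P_1,P_2$ of class $L$, two paths $Q_1,Q_2$ of class $A_1$, and two unused pairs. If one of these pairs can link $P_1$ and $P_2$, then the other links $Q_1$ and $Q_2$, and we are done. Otherwise, join $P_1,Q_1,P_2,Q_2$ in this order into a cycle of length $2n-2$ by four new edges. Let $\{c,c'\}$ be either unused pair, with $c$ complete to $A_1$. As $c'$ does not link $P_1$ and $P_2$, there is a $j$ such that $c'$ is adjacent to no end of $P_j$. Hence $c$ is adjacent to every end of $P_j$, and so $c$ can be inserted into either of the two new edges at $P_j$. We can therefore insert one vertex from each unused pair into two different new edges, which gives $C_{2n}$. \qed

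\section{Proof of Theorem~\ref{main}}\label{proof}

Suppose that $(G,\tau)$ is a counterexample. We reach a contradiction through seven claims.

\claim{chord} $(G,\tau)$ has no monochromatic $C_{2n}$.

\pf For $n=2$ this is our assumption. Let $n\ge3$ and suppose that $x_1x_2\cdots x_{2n}$ is a blue cycle. None of its chords is blue. Two chords $x_ix_j$ and $x_ix_{j+1}$ thus have the same color, since they form a triangle with a blue edge. So all chords at any one vertex have the same color. The chords form a regular graph of degree $2n-3\ge n$, which has a Hamilton cycle by Theorem~\ref{Dirac}. This graph is connected, and hence monochromatic. Since $2n-3\ge3$, it contains a member of $\Theta_{2n}$, a contradiction. \qed

\claim{cells} We have $n\ge3$. Moreover, there are two colors, red and blue, and a set $V$ of $3n-1$ vertices partitioned into \dfn{cells} of size at most $n-1$, such that any two cells are red-complete or blue-complete to each other.

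\pf Let $M$ be a minimal module with $|M|\ge n$; one exists since $V(G)$ is a module. For each color $i$, let $X_i$ be the set of vertices outside $M$ that are joined to $M$ in color $i$. By (\ref{chord}), $|X_i|\le n-1$. Also, $X_i$ is empty unless $i$ is large. Take a Gallai partition of $G[M]$, and let red ($r$) and blue ($b$) be two colors that include all those used between its parts. Each part is a module of $(G,\tau)$, so it has at most $n-1$ vertices by the minimality of $M$.

Suppose that one of the two colors, say blue, does not form a connected spanning subgraph of the reduced graph. Then $M$ splits into two non-empty sets $M_1,M_2$ that are red-complete to each other. Both are modules, so both have at most $n-1$ vertices. Red is large, and hence
\[
|M_1\cup M_2\cup X_r|\ge|G|-(n-1)(q-1)\ge2n.
\]
The sets $M_1,M_2,X_r$ are pairwise red-complete. Theorem~\ref{Dirac}, applied to any $2n$ of their vertices, gives a red $C_{2n}$, contradicting (\ref{chord}).

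Thus both red and blue connect $M$, and both are large. The set $W:=M\cup X_r\cup X_b$ therefore has at least $|G|-(n-1)(q-2)$ vertices. This is at least $3n-1$, and at least $6$ when $n=2$. Every edge between $X_r$ and $X_b$ is red or blue, as otherwise it forms a rainbow triangle with a vertex of $M$. So every edge of $G[W]$ that is neither red nor blue lies inside $X_r$, inside $X_b$, or inside a part of $M$. If $n=2$, there is no such edge, and Theorem~\ref{two} contradicts (\ref{chord}). Hence $n\ge3$.

Choose $V\subseteq W$ with $|V|=3n-1$. Let the cells be the components of the graph on $V$ formed by the edges that are neither red nor blue. Each cell has at most $n-1$ vertices. If $uu'$ is such an edge and $v$ lies in another cell, then $vu$ and $vu'$ are red or blue, and they have the same color because $uu'v$ is not rainbow. It follows that any two cells are red-complete or blue-complete to each other. \qed

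From now on we work in $G[V]$, with all edges inside cells recolored green. There is still no red or blue $C_{2n}$. Two vertices of the same cell are \dfn{twins}; they are joined in the same color to any vertex outside their cell. Recall that the span of a cycle is the union of the cells it meets.

Consider a cycle with only red and green edges whose span has at least $2n$ vertices. It meets at least three cells. Shrinking each of its maximal green subpaths to one vertex therefore gives a red cycle with the same span, shorter by the number of green edges. We call this \dfn{contracting} the cycle. The same applies with blue in place of red.

\claim{start} Some red or blue cycle has length at most $2n$ and a span of at least $2n$ vertices.

\pf Apply Theorem~\ref{two} to $G[V]$, counting green edges as red. Since there is no blue $C_{2n}$, we obtain a $C_{2n}$ with only red and green edges. Contract it. \qed

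Among the spans of red or blue cycles of length at most $2n$, choose one of maximum size and call it $K$. Let $L:=V\less K$. By (\ref{start}), $|K|\ge2n$ and $|L|\le n-1$. A red or blue cycle is \dfn{full} if it has span $K$ and length at most $2n$. A full cycle in fact has length at most $2n-1$, so it misses some vertex of $K$, and each vertex of $K$ that it misses has a twin on it. A full cycle is \dfn{flexible} if it is even or has a short chord of its own color.

\claim{out} If $C$ is a full cycle, then no edge between $K\less V(C)$ and $L$ has the color of $C$.

\pf Suppose that $C$ and $yz$ are red, where $y\in K\less V(C)$ and $z\in L$. Let $x$ be a twin of $y$ on $C$. Replacing $x$ by the path $xzy$ gives a red cycle $D$ of length $|C|+2$ whose span is larger than $K$. By the choice of $K$, we have $|D|=2n+1$. No short chord of $D$ is red, since there is no red $C_{2n}$. So $D^*$ has only blue and green edges, and its edge $xy$ is green. Contracting $D^*$ gives a blue cycle of length at most $2n$ with the same span as $D$. This contradicts the choice of $K$. \qed

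\claim{flex} There is a flexible cycle.

\pf Suppose not. Let $C=x_0x_1\cdots x_{\ell-1}$ be a shortest full cycle, say red, with indices taken modulo $\ell$. Then $\ell$ is odd, $\ell\ge5$, and $C^*$ has no red edge. Nor has $C^*$ a green edge, since contracting it would then give a shorter full cycle. Thus $C^*$ is blue and is also a shortest full cycle. The same argument applied to $C^*$ shows that every edge $x_ix_{i+4}$ is red.

Choose $y\in K\less V(C)$, say a twin of $x_0$. The edges from $y$ to $x_{\pm1}$ and $x_{\pm4}$ are red. If $\ell=7$, then $y$ can be inserted between $x_3=x_{-4}$ and $x_4$. If $\ell\ge9$, then
\[
x_0\,x_1\,x_{-3}\,x_{-2}\,x_2\,x_3\,x_{-1}\,y\,x_4\,x_5\cdots x_{\ell-4}
\]
is a red cycle. In both cases we get a full cycle of even length $\ell+1\le2n$, a contradiction.

So $\ell=5$. By (\ref{out}) applied to $C$ and $C^*$, an edge from $y$ to $L$ can be neither red nor blue. Hence $L$ is empty, and $V$ is the union of the five cells meeting $C$. At least three of them have more than one vertex, because $2(n-1)+3<3n-1$. Any three vertices of $C$ are consecutive on $C$ or on $C^*$. By the symmetry between these two cycles, we may assume that $x_1,x_2,x_3$ have twins $y_1,y_2,y_3$, respectively. If $n=3$, then $x_0x_1x_2x_3y_2y_1$ is a red $C_{2n}$. If $n\ge4$, then $x_0x_1x_2x_3x_4y_3y_2y_1$ is a full cycle of even length. Both are impossible. \qed

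Now let $C$ be a longest flexible cycle, say blue, and let $\ell:=|C|\le2n-1$.

\claim{one} No vertex of $V\less V(C)$ is joined in blue to two consecutive vertices of $C$.

\pf Inserting such a vertex gives a blue cycle of length $\ell+1\le2n$ with a blue short chord. Its span contains $K$, and so equals $K$. This is a flexible cycle longer than $C$, a contradiction. \qed

\claim{pair} No blue edge has both ends in $K\less V(C)$.

\pf Suppose that $yz$ is such an edge. If $\ell$ is odd, fix a vertex $v$ of $C$ whose two neighbors on $C$ are joined in blue. Since $y$ and $z$ lie in different cells, we may then name them so that $y$ is not a twin of $v$. Let $x$ be a twin of $y$ on $C$. Replacing $x$ by the path $xzy$ gives a blue cycle $D$ with span $K$ and length $\ell+2$.

If $\ell$ is even, then $\ell+2\le2n$ and $D$ is a longer flexible cycle. If $\ell$ is odd, then $x\ne v$. The neighbors of $v$ on $D$ are its neighbors on $C$, except that $x$ may have been replaced by its twin $y$, so they are still joined in blue. Thus either $D$ is a longer flexible cycle, or $|D|=2n+1$ and skipping $v$ gives a blue $C_{2n}$. Each case is a contradiction. \qed

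Let $A_1,\ldots,A_t$ be the cells that meet $K\less V(C)$, so $t\ge1$. By (\ref{out}) and (\ref{pair}), the sets $L,A_1,\ldots,A_t$ are pairwise red-complete, and each has at most $n-1$ vertices. Let $X$ be their union, and let $s:=|X\cap V(C)|$. Every $A_i$ meets $C$, so $s\ge t$. Since $X$ contains $V\less V(C)$,
\[
|X|=3n-1-\ell+s\ge n+t.
\]
Deleting the vertices of $X$ from $C$ leaves at most $s$ paths with $\ell-s$ vertices in all. These paths have a matching that misses at most one vertex of each, and so the number of its edges is at least
\[
\lceil\ell/2\rceil-s\ \ge\ \ell-(n-1)-s\ =\ 2n-|X|.
\]
As $X$ is a union of cells, no edge from $X$ to the matching is green. By (\ref{one}), every vertex of $V\less V(C)$ therefore has a red neighbor in each edge of the matching. This applies to all vertices of $L$. It also applies to some vertex of each $A_i$, so each $A_i$ is red-complete to an end of each edge of the matching. Lemma~\ref{link}, applied to the red graph with the edges of the matching as the pairs, now gives a red $C_{2n}$. This contradicts (\ref{chord}) and proves Theorem~\ref{main}. \qed

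\begin{thebibliography}{99}

\bibitem{BKLL} J. Balogh, A. Kostochka, M. Lavrov and X. Liu, Long monochromatic paths and cycles in 2-edge-colored multipartite graphs, Mosc. J. Comb. Number Theory 9 (2020), 55--100.

\bibitem{CS} G. Chartrand and S. Schuster, On the existence of specified cycles in complementary graphs, Bull. Amer. Math. Soc. 77 (1971), 995--998.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, Proc. London Math. Soc. (3) 2 (1952), 69--81.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, Generalized Ramsey theory for multiple colors, J. Combin. Theory Ser. B 20 (1976), 250--264.

\bibitem{FGJM} R. J. Faudree, R. J. Gould, M. S. Jacobson and C. Magnant, Ramsey numbers in rainbow triangle free colorings, Australas. J. Combin. 46 (2010), 269--284.

\bibitem{FS} R. J. Faudree and R. H. Schelp, All Ramsey numbers for cycles in graphs, Discrete Math. 8 (1974), 313--329.

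\bibitem{FM} S. Fujita and C. Magnant, Gallai-Ramsey numbers for cycles, Discrete Math. 311 (2011), 1247--1254.

\bibitem{Gallai} T. Gallai, Transitiv orientierbare Graphen, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{GS} A. Gy\'arf\'as and G. Simonyi, Edge colorings of complete graphs without tricolored triangles, J. Graph Theory 46 (2004), 211--216.

\bibitem{Hall} M. Hall, C. Magnant, K. Ozeki and M. Tsugaki, Improved upper bounds for Gallai-Ramsey numbers of paths and cycles, J. Graph Theory 75 (2014), 59--74.

\bibitem{KR} G. K\'arolyi and V. Rosta, Generalized and geometric Ramsey numbers for cycles, Theoret. Comput. Sci. 263 (2001), 87--98.

\bibitem{LSSZ} H. Lei, Y. Shi, Z.-X. Song and J. Zhang, Gallai-Ramsey numbers of $C_{10}$ and $C_{12}$, Australas. J. Combin. 79 (2021), 380--400.

\bibitem{Rosta} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H{o}s, I and II, J. Combin. Theory Ser. B 15 (1973), 94--120.

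\bibitem{SZ} Z.-X. Song and J. Zhang, A conjecture on Gallai-Ramsey numbers of even cycles and paths, Australas. J. Combin. 75 (2019), 296--308.

\bibitem{ZSC} F. Zhang, Z.-X. Song and Y. Chen, Gallai-Ramsey number of even cycles with chords, arXiv:1906.05263 (2019).

\end{thebibliography}

\end{document}
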